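\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\title{Graphs with $\lfloor n^2/4\rfloor$ edges and the maximum number of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For large $n$, the unique graph with the most cycles among all graphs with $n$ vertices and at most $n^2/4$ edges is determined, with no subgraph forbidden. For even $n$ it is $K_{n/2,n/2}$. For odd $n$ it contains triangles, and has about $1.2166$ times as many cycles as $K_{\lceil n/2\rceil,\lfloor n/2\rfloor}$. Also, any large graph with more cycles than $K_{\lceil n/2\rceil,\lfloor n/2\rfloor}$ is shown to contain cycles of all lengths from $3$ to $n-(1+o(1))n/\log_2n$, and this range is best possible.
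\end{abstract}

\section{Introduction}

Let $T_n=K_{\lceil n/2\rceil,\lfloor n/2\rfloor}$. Durocher, Gunderson, Li and Skala \cite{DGLS} conjectured that $T_n$ has more cycles than every other triangle-free graph of order $n\ge4$. Arman, Gunderson and Tsaturian \cite{AGT} proved this for $n\ge141$, and conjectured the same with any odd cycle in place of the triangle. Morrison, Roberts and Scott \cite{MRS} confirmed the latter conjecture for each fixed odd cycle and large $n$, as part of a theorem on forbidden graphs with a critical edge. Recently, Lyu \cite{Lyu} proved sharp stability results for triangle-free graphs.

All of these proofs use the forbidden subgraph at each step of building a cycle. By Mantel's theorem, a triangle-free graph has at most $n^2/4$ edges, so one may ask whether this much weaker property is enough.

\begin{question}\label{qu:main}
Does $T_n$ have the most cycles among all graphs with $n$ vertices and at most $n^2/4$ edges?
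\end{question}

In Theorem \ref{th:main} below, the extremal graph is found for every large $n$. The answer to Question \ref{qu:main} is yes for even $n$, so that ``triangle-free'' can then be weakened to a bound on the number of edges. For odd $n$ the answer is no. Theorem \ref{th:asymp} bounds the number of cycles in graphs with fewer edges. It leads to Theorem \ref{th:lengths}, which, for large $n$ of either parity, extends the theorem of \cite{AGT} from the triangle to every odd cycle of length up to $n-(1+o(1))n/\log_2n$.

The number of cycles in graphs of given order and size was studied by Arman and Tsaturian \cite{AT}; at $n^2/4$ edges, their bound exceeds the number of cycles in $T_n$ by an exponential factor. The method of Section \ref{se:ham} starts from Radhakrishnan's entropy proof \cite{Rad} of Br\'egman's theorem, which was adapted to Hamiltonian cycles by Friedgut and Kahn \cite{FK} and by Cuckler and Kahn \cite{CK}. In Section \ref{se:near}, edges inside a part are contracted as in \cite{MRS}, and missing edges are handled by a sieve similar to \cite[Lemma 4.1]{Lyu}.

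\section{Notation and estimates used}

The numbers of edges and cycles in a graph $G$ are $e(G)$ and $c(G)$, and a vertex $u$ has neighbourhood $N(u)$ and degree $d(u)$. For $G=(V,E)$ of order $n$, put
\[\xi(G)=\frac{4e(G)}n-n,\]
so that $e(G)\le n^2/4$ means $\xi(G)\le0$. Asymptotic notation refers to sequences of graphs with $n\to\infty$, and subsequences are taken freely.

Put $b_n=(n/2e)^n$, with $b_0=1$. Then $b_{n-j}\le(2e/n)^jb_n$, and $b_{n-j}=(1+o(1))(2/n)^jb_n$ when $j=o(\sqrt n)$. Put $\psi(x)=x-1-\log x$, and note that $\psi(x)\ge(x-1)^2/8$ for $0<x\le2$.

The values at $2$ of the modified Bessel functions are abbreviated to
\[I_k=\sum_{i\ge0}\frac1{i!\,(i+k)!}.\]
They decrease to $0$, with $I_0=2.27958\ldots$, $I_1=1.59063\ldots$ and $I_2=I_0-I_1$. Also, $\sum_i i/(i!(i+k)!)=I_{k+1}$. Let
\[\gamma_n=\begin{cases}I_0&\text{if $n$ is even,}\\ (I_0+I_1)/2&\text{if $n$ is odd.}\end{cases}\]

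Given a partition $V=A\cup B$, put $\Delta=|A|-|B|$. Let $s(u,v)$ be $1$ if $u,v\in A$, be $-1$ if $u,v\in B$, and be $0$ otherwise. A pair is \emph{inside} if $s\ne0$ and \emph{cross} otherwise. A cross non-edge is \emph{missing}. Inside edges and missing pairs are \emph{irregular}.

\section{Preliminaries}

Three known results are used.

\begin{theorem}[Br\'egman \cite{Breg}]\label{th:breg}
A $0$--$1$ matrix with positive row sums $d_1,\dots,d_n$ has permanent at most $\prod_i(d_i!)^{1/d_i}$.
\end{theorem}

\begin{theorem}[Brandt \cite{Brandt}]\label{th:brandt}
A non-bipartite graph of order $n$ with more than $(n-1)^2/4+1$ edges has cycles of all lengths from $3$ to its circumference.
\end{theorem}

\begin{lemma}[\cite{DGLS}]\label{le:bip}
For $n\ge4$, every bipartite graph of order $n$ other than $T_n$ has fewer cycles than $T_n$.
\end{lemma}

Fix a partition $V=A\cup B$ with $|V|=n$. A \emph{completion} of a set $F$ of arcs is a directed cycle of the complete graph on $V$ that contains $F$ and otherwise has only cross arcs. Let $K(F)$ be the number of completions, and let $s(F)$ be the sum of $s$ over $F$. If $F$ is not a union of disjoint directed paths, then $K(F)\le1$.

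\begin{lemma}\label{le:complete}
{\rm(a)} If $\Delta=O(\sqrt n)$ and $F$ is a union of disjoint directed paths with $|F|=O(n^{1/3})$, then, uniformly in $F$,
\[K(F)=\bigl(2\pi I_{|\Delta-s(F)|}+o(1)\bigr)(2/n)^{|F|}b_n.\]
{\rm(b)} For any partition and any set $F$ of inside arcs, $K(F)=O((2e/n)^{|F|}b_n)$.
\end{lemma}

\pf (a) Regard each path of $F$, and each vertex not on $F$, as an object. Suppose that $p$ objects have both ends in $A$, $p'$ have both ends in $B$, and $y$ are mixed. Then $p+p'+y=n-|F|$ and $p-p'=\Delta-s(F)$. Put $k=|p-p'|$.

A completion uses the same number $j=\min(p,p')-i$ of objects of the first two kinds, and these alternate. (The case $j=0$ is negligible.) They can be chosen and cyclically arranged in $p!\,p'!/(j\,i!\,(i+k)!)$ ways. The mixed objects are then inserted one at a time, each in between $j$ and $j+y$ ways. The sum over $i$ is dominated by bounded $i$, and the proportion of arrangements that omit a path of $F$ is $O(|F|(k+1)/n)=o(1)$. So
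\[K(F)=(1+o(1))\,p!\,p'!\,(n/2)^{y-1}I_k.\]
By Stirling's formula, $p!\,p'!=(1+o(1))\pi n\,b_{p+p'}e^{k^2/2n}$. Finally, $I_ke^{k^2/2n}=I_k+o(1)$ uniformly for $k=O(\sqrt n)$. This proves (a). Taking $F=\emptyset$ recovers the estimate from \cite{AGT}:
\begin{equation}\label{eq:T}
c(T_n)=(\pi I_0+o(1))b_n\ \ (n\text{ even}),\qquad c(T_n)=(\pi I_1+o(1))b_n\ \ (n\text{ odd}).
\end{equation}

(b) Now no object is mixed, so $K(F)\le2c(K_{p,p'})+pp'+1$. By Lemma \ref{le:bip} and (\ref{eq:T}), this is $O(b_{n-|F|})$. The same bound holds when $F$ is not a union of paths, since $b_m\ge e^{-2}$ for all $m$. \qed

\section{Counting Hamiltonian cycles}\label{se:ham}

The goal of this section is to show that a graph with at most $n^2/4$ edges and $\Omega(b_n)$ cycles is within $O(n)$ edges of being bipartite.

Let $\HH(G)$ be the set of directed Hamiltonian cycles of $G$, viewed as cyclic permutations $\sigma$ of $V$. Let $a_\ell(\sigma)$ be the proportion of vertices $u$ adjacent to $\sigma^\ell u$. For $2\le k\le n/2$, the mean edge density of the sets of $k$ consecutive vertices of $\sigma$ is
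\[\rho_k(\sigma)=\frac2{k(k-1)}\sum_{\ell=1}^{k-1}(k-\ell)a_\ell(\sigma).\]

\begin{lemma}\label{le:typical}
There is an absolute constant $C_0$ so that in any graph of order $n$, all but $O(b_n/n)$ members of $\HH(G)$ satisfy
\begin{equation}\label{eq:typical}
\rho_k(\sigma)\ge\tfrac12-C_0k^{-1/2}-k/n\qquad\text{for all }2\le k\le n/2.
\end{equation}
\end{lemma}

\pf Consider a graph of order $k$ and density $\rho$, and add a universal vertex. By Theorem \ref{th:breg}, the estimate $(d!)^{1/d}=(d+O(\sqrt d))/e$, and the AM--GM inequality, the graph has at most $k!(\rho+C_1k^{-1/2})^k$ directed Hamiltonian paths, with $C_1$ absolute.

Put $C_0=C_1+1$ and $\varepsilon=k^{-1/2}+k/n$. If $\sigma$ violates (\ref{eq:typical}) at $k$, then for some starting vertex, its first $m=\lfloor n/k\rfloor$ blocks of $k$ vertices have mean density at most $\rho_k(\sigma)$. Choose the blocks as sets and then order them. By AM--GM again, the number of such sequences is at most
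\[n!\,(\tfrac12-\varepsilon)^{mk}\le n!\,2^{k-n}e^{-\varepsilon n}\le n!\,2^{-n}e^{-\sqrt n}.\]
Summing over $k$ finishes the proof. \qed\bigskip

Cycles that satisfy (\ref{eq:typical}) are called \emph{typical}.

For $\sigma\in\HH(G)$ and non-empty $R\subseteq V$, the arcs $(u,\sigma u)$ with $u\notin R$ form a spanning forest of $|R|$ directed paths. Its last vertices form $R$, and its first vertices form $\sigma(R)$. In any spanning forest of directed paths, call $(u,v)$ \emph{open} if $u$ is a last vertex, $v$ is a first vertex, $uv\in E$, and either $u,v$ are on different paths or there is only one path.

A \emph{rule} assigns, for each such forest and (measurably) for each $t\in(0,1)$, positive weights $p(u,v)$ to the open pairs, with total at most the number of paths. For a quantity $\Phi$ depending on $t$ and $R$, and vanishing when $R=\emptyset$, write
\[\langle\Phi\rangle=\int_0^1\E\Phi\,\frac{dt}t,\]
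where $R$ contains each vertex independently with probability $t$. Define
\[\cost(\sigma)=\Bigl\langle-\sum_{u\in R}\log p(u,\sigma u)\Bigr\rangle,\]
the weights being those of the forest given by $\sigma$ and $R$.

\begin{lemma}\label{le:kraft}
For any rule, $\sum_{\sigma\in\HH(G)}e^{-\cost(\sigma)}\le1$.
\end{lemma}

\pf Give the vertices independent uniform times $\tau_u\in(0,1)$. Let $P(\sigma)=\prod_up(u,\sigma u)$, where the factor for $u$ is taken at $t=\tau_u$ and $R=\{w:\tau_w\le\tau_u\}$. Then $\cost(\sigma)=-\E\log P(\sigma)$.

Condition on the set of times $t_1>\dots>t_n$. Consider the process that starts with no arcs and at time $t_i$ adds the open pair $(u,v)$ with probability $p(u,v)/(n-i+1)$, stopping with the remaining probability. It produces the arcs of $\sigma$, in the order given by $\tau$, with probability $P(\sigma)/n!$. Summing over all $\sigma$ and all $n!$ orders gives $\sum_\sigma\E P(\sigma)\le1$. Now apply Jensen's inequality. \qed\bigskip

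Let $r_u$ be the number of open pairs $(u,\cdot)$, and $r'_v$ the number of open pairs $(\cdot,v)$. The \emph{row rule} is $p(u,v)=1/r_u$, and the \emph{column rule} is $p(u,v)=1/r'_v$. Put
\[x_u=\frac{2d(u)}n,\qquad\Psi=\sum_u\psi(x_u),\qquad w_k=\frac{k-1}{(k+1)(k+2)}.\]

\begin{lemma}\label{le:row}
Under the row rule or the column rule, every $\sigma\in\HH(G)$ has
\[\cost(\sigma)\le\log b_n+\xi(G)-\frac\Psi4-\sum_{2\le k\le n/2}w_k\bigl(2\rho_k(\sigma)-1\bigr)+O(1),\]
where the implied constant is absolute.
\end{lemma}

\pf Reversing $\sigma$ exchanges the two rules, so consider the row rule. Let $N_u=|N(u)\cap\sigma(R)|$. At time $\tau_u$, the number $N_u$ is uniform on $\{1,\dots,d(u)\}$, and so $\langle\sum_{u\in R}\log N_u\rangle=\sum_u\log(d(u)!)/d(u)$. Put $\lambda=(2+\log n)/n$. Since $d!\le e\sqrt d(d/e)^d$,
\[\frac{\log d(u)!}{d(u)}-\log\frac{d(u)}e\le\min\Bigl(1,\frac\lambda{x_u}\Bigr)\le\lambda+\frac{\psi(x_u)}2+O(\lambda^2).\]
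(For $x_u\le e^{-3}$ use $\psi\ge2$; otherwise use $\psi(x)\ge(x-1)^2/8$.) As $\sum_u\log x_u=\xi(G)-\Psi$,
\begin{equation}\label{eq:breg}
\Bigl\langle\sum_{u\in R}\log N_u\Bigr\rangle\le\log b_n+\xi(G)-\frac\Psi2+\log n+O(1).
\end{equation}

Always $r_u\le N_u$. Let $1\le\ell\le n/2$. Given $u\in R$, with probability $t(1-t)^\ell$ the path ending at $u$ begins at $\sigma^{-\ell}u$. If these two vertices are adjacent, then $r_u=N_u-1$, and so $\log N_u-\log r_u\ge1/N_u$. On this event the conditional mean of $N_u$ is at most $2+tD_u$, where $D_u=\max(d(u),n/2)$. By Jensen's inequality, $\cost(\sigma)$ is less than the left side of (\ref{eq:breg}) by at least
\[\sum_u\ \sum_{\ell\le n/2:\ \sigma^{-\ell}u\in N(u)}\ \int_0^1\frac{(1-t)^\ell}{D_u}\Bigl(1-\frac2{2+tD_u}\Bigr)dt.\]
The negative terms total at most $\int_0^1 4\min(n,1/t)(2+tn/2)^{-1}dt=O(1)$. In the remaining terms, replacing $1/D_u$ by $2/n$ makes an error of at most $\frac{2\log n}n\sum_u|x_u-1|\le\Psi/4+O(1)$. What is left is
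\[2\sum_{1\le\ell\le n/2}\frac{a_\ell(\sigma)}{\ell+1}\ge2\sum_{2\le k\le n/2}w_k\rho_k(\sigma),\]
by the identity $\frac1{\ell+1}=\sum_{k>\ell}\frac{2(k-\ell)}{k(k+1)(k+2)}$. Since $\sum_{k\le n/2}w_k=\log n+O(1)$, the lemma follows. \qed\bigskip

For typical $\sigma$, the negative terms of the sum in Lemma \ref{le:row} total $O(1)$. So Lemmas \ref{le:typical}--\ref{le:row} give
\begin{equation}\label{eq:ham}
|\HH(G)|=O\bigl(b_n(e^{\xi(G)-\Psi/4}+1/n)\bigr).
\end{equation}
Suppose that $\xi(G)\le C$, where $C\ge0$ is fixed. Deleting $j\le n/2$ vertices leaves a graph with $\xi\le2C+4j$. By (\ref{eq:ham}), the number of cycles that omit exactly $j$ vertices is therefore
\begin{equation}\label{eq:omit}
O\Bigl(\binom njb_{n-j}e^{4j}\Bigr)=O\Bigl(\frac{(2e^5)^j}{j!}\,b_n\Bigr).
\end{equation}
At most $n^{n/2+1}=o(b_n)$ cycles omit more vertices. Hence
\begin{equation}\label{eq:order}
c(G)=O(b_n)\qquad\text{whenever }\xi(G)\le C.
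\end{equation}

\begin{lemma}\label{le:structure}
If $\xi(G)\le C$ and $c(G)=\Omega(b_n)$, then $e(G)=n^2/4+O(n)$, and $G$ can be made bipartite by deleting $O(n)$ edges.
\end{lemma}

\pf By (\ref{eq:omit}) and averaging, deleting some $j=O(1)$ vertices leaves $\Omega(b_{n-j})$ Hamiltonian cycles. So assume that $|\HH(G)|=\Omega(b_n)$. By (\ref{eq:ham}), $\xi(G)=O(1)$ and $\Psi=O(1)$. In particular,
\begin{equation}\label{eq:deg}
\min_ud(u)=\Omega(n)\qquad\text{and}\qquad\sum_u(x_u-1)^2=O(1).
\end{equation}
Almost all of $\HH(G)$ is typical, and a typical cycle has cost at most $\log b_n+O(1)$ under the row and column rules. By Lemma \ref{le:kraft}:
\begin{quote}
$(*)$ No rule can improve this bound by an unbounded amount on a positive proportion of $\HH(G)$.
\end{quote}

\noindent Claim 1: Some $\sigma\in\HH(G)$ satisfies $\sum_v\sum_{u\in N(v)}|N(u)\triangle\sigma(N(v))|=o(n^3)$.

\noindent Proof of Claim 1: Use the rule $p(u,v)=(r_ur'_v)^{-1/2}/Q$, where $Q$ makes the total weight $|R|$. Its cost is the mean of the row and column costs, plus $\langle|R|\log Q\rangle$. In a forest coming from $\sigma$, both $1/r_u$ and $1/r'_v$ sum to $|R|$ over the open pairs. Thus
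\begin{equation}\label{eq:hell}
-|R|\log Q\ge|R|(1-Q)=\frac12\sum_{\rm open}\Bigl(\frac1{\sqrt{r_u}}-\frac1{\sqrt{r'_v}}\Bigr)^2\ge\sum_{\rm open}\frac{(r_u-r'_v)^2}{8|R|^3}.
\end{equation}
Fix $\varepsilon>0$, and suppose that $\varepsilon n^2$ adjacent ordered pairs $(u,v)$ have $|N(u)\triangle\sigma(N(v))|\ge\varepsilon n$. Take such a pair, let $n^{-1/2}\le t\le1/2$, and condition on $u,\sigma^{-1}v\in R$. Up to an error of $1$,
\[r_u-r'_v=|R\cap\sigma^{-1}(N(u))|-|R\cap N(v)|,\]
a sum of independent bounded terms with variance at least $\varepsilon tn/3$. By the Berry--Esseen theorem, there is $\eta=\eta(\varepsilon)>0$ so that, with probability at least $1/2$, both $|r_u-r'_v|\ge\eta\sqrt{tn}$ and $|R|\le2tn$. At most $|R|$ adjacent pairs in $R\times\sigma(R)$ are not open. So the right side of (\ref{eq:hell}) has mean at least
\[\Bigl(\frac{\varepsilon t^2n^2}2-2tn\Bigr)\frac{\eta^2tn}{64t^3n^3}=\Omega(1).\]
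Integrating against $dt/t$ saves $\Omega(\log n)$. By $(*)$, this happens for only $o(|\HH(G)|)$ cycles. Letting $\varepsilon\to0$ slowly proves the claim.\medskip

\noindent Claim 2: $G$ can be made bipartite by deleting $o(n^2)$ edges.

\noindent Proof of Claim 2: By Claim 1 and (\ref{eq:deg}), for some $v$ the sets $X=N(v)$ and $Y=\sigma(X)$ have size $(1/2+o(1))n$ and satisfy $\sum_{u\in X}|N(u)\triangle Y|=o(n^2)$. A pair $u\in X\setminus Y$, $w\in X\cap Y$ contributes to this sum whether or not it is an edge. Hence $|X\cap Y|=o(n)$ or $|X\setminus Y|=o(n)$. In the first case, $n^2/4-o(n^2)$ edges leave $X$, as required.

In the second case, $X$ is almost complete and $o(n^2)$ edges leave it. Since $e(G)=n^2/4+O(n)$, the graph $G$ differs from the union of cliques on $X$ and $V\setminus X$ in a set $P$ of $o(n^2)$ pairs. Fix $\ell$ and $\varepsilon$. If $\varepsilon n$ of the pairs $\{u,\sigma^\ell u\}$ lie in $P$, then $j=\lceil\varepsilon n/3\rceil$ of them are disjoint. The number of such $\sigma$ is at most
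\[2^n(2|P|)^j(n-2j)!\le n!\,2^n(2e^2|P|/n^2)^j=o(b_n).\]
So for fixed $L$, almost every $\sigma\in\HH(G)$ leaves $X$ only $o(n)$ times, and has $\rho_k(\sigma)=1-o(1)$ for $k\le L$. Lemma \ref{le:row} then saves $\log L-O(1)$. As $L$ is arbitrary, this contradicts $(*)$ and proves the claim.\medskip

Let $A\cup B$ be a maximum cut, with $\kappa n$ inside edges. Then $\kappa=o(n)$, and the number $d^{\rm in}(u)$ of inside edges at $u$ is at most $d(u)/2$. Suppose, for a contradiction, that $\kappa\to\infty$. Call an inside edge \emph{good} if both ends have $|x_u-1|\le1/100$ and some end has $d^{\rm in}(u)\le n/100$. By (\ref{eq:deg}), only $O(n+\kappa^2)=o(\kappa n)$ inside edges are not good.

Let $f$ be a function on ordered pairs with $|f|\le1$ that vanishes off the inside edges. Let $\bar f(u)$ be its mean over the open pairs $(u,\cdot)$, let $\chi_u$ be the indicator of $u\in R$, and put
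\[Y_f=\sum_{u\in R}\bar f(u),\qquad \widetilde Y_f=\sum_{u\ne w}\chi_u\chi_w\frac{f(u,\sigma w)}{t\,d(u)}.\]
For $u\in R$, one has $r_u\bar f(u)=\sum_{w\ne u}\chi_wf(u,\sigma w)+O(1)$. Let $t$ be bounded away from $0$. Given $u,w\in R$, the number $r_u$ is at least $1$ and is within $O(1)$ of a binomial variable with mean $t\,d(u)=\Omega(n)$. So $|1/r_u-1/(t\,d(u))|$ has conditional mean $O(n^{-3/2})$, and
\begin{equation}\label{eq:linear}
\E|Y_f-\widetilde Y_f|=O(1+\kappa/\sqrt n)=o(\sqrt\kappa).
\end{equation}
\emph{Tilt} the row rule by making $p(u,v)$ proportional to $e^{\theta f(u,v)}$, with total $1$ for each $u$. Here $\theta\in[-1,1]$ may depend on $t$ and on the forest, and is $0$ unless specified. Since $e^z\le1+z+z^2$ for $|z|\le1$, tilting changes the cost by at most
\begin{equation}\label{eq:tilt}
\bigl\langle-\theta D_f+\theta^2Y_{|f|}\bigr\rangle,\qquad\text{where }D_f=\sum_{u\in R}f(u,\sigma u)-Y_f.
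\end{equation}

Case 1: At least half of the typical cycles use fewer than $\kappa/100$ good edges. Let $f$ be the indicator of the good edges, and take $\theta=-1/2$ for $t\ge1/2$. By (\ref{eq:linear}), $\E Y_f\ge t\kappa$ for large $n$. For these cycles, (\ref{eq:tilt}) is at most $\frac12(\kappa/200-\kappa/4)$, contradicting $(*)$.

Case 2: At least half of the typical cycles use $\kappa/100$ or more good edges. Let $f=s$ on edges and $f=0$ elsewhere. Since
\[\sum_{u\in R}f(u,\sigma u)=|R\cap A|-|\sigma(R)\cap B|,\]
the value $D_f$ is determined by the forest. Fix $L$, and let $1/L\le t\le1/2$. Replacing $Y_f$ by $\widetilde Y_f$ turns $D_f$ into a constant plus
\begin{equation}\label{eq:expand}
\sum_ug_u(\chi_u-t)-\sum_{u\ne w}(\chi_u-t)(\chi_w-t)\frac{f(u,\sigma w)}{t\,d(u)},
\end{equation}
where
\[g_u=f(u,\sigma u)-\sum_{w\ne u}\frac{f(u,\sigma w)}{d(u)}-\sum_{w\ne u}\frac{f(w,\sigma u)}{d(w)}.\]
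The second sum in (\ref{eq:expand}) has second moment $O(\kappa/n)=o(1)$. By (\ref{eq:deg}), the two sums in $g_u$ have absolute values at most $d^{\rm in}(u)/d(u)$ and $2d^{\rm in}(\sigma u)/n+o(1)$. So the $g_u$ are bounded. If the edge from $u$ to $\sigma u$ is good, then one of these values is at most $0.03$ and the other is at most $0.51$, whence $|g_u|\ge0.4$.

By the Berry--Esseen theorem and (\ref{eq:linear}), for large $n$ the cycles under consideration satisfy
\[\E|D_f|\ge\eta\sqrt{t\kappa}\qquad\text{and}\qquad\E Y_{|f|}\le C_2t\kappa,\]
where $\eta,C_2>0$ do not depend on $L$. Take $\theta=\eta\operatorname{sign}(D_f)/(2C_2\sqrt{t\kappa})$ for $1/L\le t\le1/2$. Then (\ref{eq:tilt}) is at most $-\frac{\eta^2}{4C_2}\log(L/2)$. As $L$ is arbitrary, this contradicts $(*)$, completing the proof. \qed

\section{Counting cycles in nearly bipartite graphs}\label{se:near}

In this section, until Theorem \ref{th:asymp}, assume that $\xi(G)\le0$ and $c(G)=\Omega(b_n)$, and let $A\cup B$ be a maximum cut. By Lemma \ref{le:structure}, there are $O(n)$ irregular pairs, and $\Delta=O(\sqrt n)$.

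Let $X_h$ be the set of vertices in more than $h$ irregular pairs. Since $\int_0^\infty|X_h|\,dh=O(n)$, some $h\in[n^{2/3},n^{3/4}]$ has $h|X_h|=O(n/\log n)$. Fix this $h$ and put $X=X_h$, so that $|X|=O(n^{1/3})$. Let $G-X$ have $q'$ inside edges and $m'$ missing pairs. Let $x\in X$ have $d_x$ neighbours outside $X$, a proportion $\beta_x$ of them on the same side as $x$. Put
\[W=e^{4(q'-m')/n}\prod_{x\in X}(2d_x/n)^2.\]
Choose, independently and uniformly, a Poisson$(4q'/n)$ number of inside edges of $G-X$, and two edges from each $x\in X$ to $V\setminus X$. Let $Z$ be the sum of $s$ over the chosen edges. (If some $d_x=0$, then $W=0$; take $Z=0$.)

\begin{lemma}\label{le:poisson}
$c(G)\le\bigl(W\,\E I_{|\Delta-Z|}+o(1)\bigr)\pi b_n$.
\end{lemma}

\pf Directed cycles are counted. By (\ref{eq:order}), $O(|X|b_{n-1})=o(b_n)$ of them omit a vertex of $X$. By Lemma \ref{le:complete}(b), $o(b_n)$ of them have more than $\log n$ inside arcs. Discard these, and those of length less than $n/2$. For each remaining cycle, let $F$ consist of its arcs that are inside or meet $X$. The cycle is a completion of $F$, and Lemma \ref{le:complete}(a) applies.

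Give $F$ the weight $(2/n)^{|F|}$. Since $\sum_{x\in X}\max(d_x-n/2,0)=O(n)$, the number $W^+=e^{4q'/n}\prod_x\max(1,2d_x/n)^2$ is bounded. The sets $F$ having an arc with both ends in $X$ have total weight at most $(e^{2|X|^2/n}-1)W^+=o(1)$, so they too can be discarded.

Fix one of the other sets $F$, and put $k=|\Delta-s(F)|$. There are $m'-O(h(|X|+\log n))=m'-o(n)$ missing pairs disjoint from $F$, and each vertex is in at most $h=o(n)$ of them. So for fixed $j$, there are $(2m')^j/j!+o(n^j)$ sets of $j$ arcs on these pairs, and all but $o(n^j)$ of the sets are matchings. Adding such a set to $F$ does not change $k$. By Lemma \ref{le:complete}(a) and the Bonferroni inequalities, the number of completions of $F$ that use none of these pairs is, uniformly in $F$,
\[\bigl(2\pi I_ke^{-4m'/n}+o(1)\bigr)(2/n)^{|F|}b_n.\]
A set $F$ is specified by a predecessor and a successor for each $x\in X$, together with some of the $2q'$ inside arcs of $G-X$. Hence the total weight is at most $W^+$, and
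\[e^{-4m'/n}\sum_F(2/n)^{|F|}I_{|\Delta-s(F)|}\le W\,\E I_{|\Delta-Z|}.\]
Each cycle has two directions, so the lemma follows. \qed\bigskip

Since $e(G)=|A\setminus X||B\setminus X|+q'-m'+\sum_xd_x+o(n)$,
\begin{equation}\label{eq:W}
\log W=\xi(G)+\frac{\Delta^2}n-2\sum_{x\in X}\psi(2d_x/n)+o(1).
\end{equation}
Thus $W=O(1)$. Lemma \ref{le:poisson} gives $W=\Omega(1)$, so $\min_xd_x=\Omega(n)$. It follows that $\sum_x\beta_x=O(1)$ and, as the cut is maximum, that $\beta_x\le1/2+o(1)$. In particular $\E|Z|=O(1)$. If $|\Delta|\to\infty$, Lemma \ref{le:poisson} would give $c(G)=o(b_n)$; hence $\Delta=O(1)$. Finally,
\begin{equation}\label{eq:parity}
\E(-1)^Z=e^{-8q'/n}\prod_{x\in X}(1-2\beta_x)^2\ge0.
\end{equation}

\begin{theorem}\label{th:asymp}
Every graph $G$ with $n$ vertices and at most $n^2/4$ edges satisfies
\[c(G)\le\bigl(\gamma_ne^{\xi(G)}+o(1)\bigr)\pi b_n.\]
\end{theorem}

\pf Assume that $c(G)=\Omega(b_n)$, since otherwise there is nothing to prove. By (\ref{eq:W}), $W\le e^{\xi(G)}+o(1)$. Always $\E I_{|\Delta-Z|}\le I_1+(I_0-I_1)\Pr(Z=\Delta)$. If $n$ is odd, then $\Delta$ is odd, and (\ref{eq:parity}) gives $\Pr(Z=\Delta)\le1/2$. Now apply Lemma \ref{le:poisson}. \qed

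\begin{lemma}\label{le:stable}
Suppose that $e(G)\le n^2/4$ and $c(G)\ge(\gamma_n-o(1))\pi b_n$. If $n$ is even, then $G$ has a partition into two equal parts with $o(n)$ irregular pairs. If $n$ is odd, then $G-v$ has such a partition for some vertex $v$, and $v$ has $(1/4+o(1))n$ neighbours in each part.
\end{lemma}

\pf Each estimate in the last proof is now asymptotically tight. So $\xi(G)=o(1)$, every $d_x$ is $(1/2+o(1))n$, and $\Pr(Z=\Delta)$ tends to $1$ for even $n$ and to $1/2$ for odd $n$.

Let $n$ be even. Then $\E(-1)^Z\to1$. Since $(1-2\beta)^2\le e^{-\beta}$ for $0\le\beta\le0.6$, equation (\ref{eq:parity}) gives $q'=o(n)$ and $\sum_x\beta_x=o(1)$. So there are $o(n)$ inside edges, and $\Pr(Z=0)\to1$, which forces $\Delta=0$. As $\xi(G)=o(1)$, there are $o(n)$ missing pairs.

Let $n$ be odd. Then $\E(-1)^Z\to0$. Since $q'/n$ and $\sum_x\beta_x$ are bounded, (\ref{eq:parity}) shows that some $v\in X$, say in $A$, has $\beta_v\to1/2$. Write $Z=Z_v+Z'$, where $Z_v$ comes from the two edges chosen at $v$. The probabilities that $Z_v=0,1,2$ tend to $\frac14,\frac12,\frac14$, so $\Pr(Z'=\Delta-1)\to1$. The argument for even $n$, applied to $Z'$, shows that $\Delta=1$ and that $G-v$ has $o(n)$ irregular pairs. \qed\bigskip

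For odd $n$, a finer estimate is also needed. Put $S=I_0+I_1$, and
\[\lambda_1=\frac{4I_1-I_0}S=1.054\ldots,\qquad\lambda_2=\frac{I_0-I_1}S=0.178\ldots.\]

\begin{lemma}\label{le:fine}
Let $n=2a+1$. Form $H$ from $K_{a,a}$ by adding a vertex $v$ with $\alpha$ and $\beta$ neighbours in the two parts, where $t=\alpha+\beta-a\ge0$ and $\delta=\alpha-\beta$ are both $o(a)$. Form $G$ from $H$ by deleting $t$ edges of $K_{a,a}$. Let $z$ count the ends of these edges outside $N(v)$, with multiplicity. There is $c_*=(\gamma_n+o(1))\pi b_n$, depending only on $n$, so that
\[\frac{c(G)}{c_*}\le1+\frac{\lambda_1t-t^2-\lambda_2\delta^2-2z+o(1+t^2+\delta^2)}{a^2},\]
with equality when $t\le1$.
\end{lemma}

\pf Put $U=((a-1)!)^2$. In $K_{a,a}$, two vertices in different parts are joined by $U/(i!)^2$ paths of length $2a-1-2i$. Two vertices in the same part are joined by $\frac a{a-1}U/(i!(i+1)!)$ paths of length $2a-2-2i$. Hence
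\[c(H)=c(K_{a,a})+U\left[\alpha\beta I_0+\left(\binom\alpha2+\binom\beta2\right)\frac{aI_1}{a-1}+o(1)\right].\]
Let $c_*$ be this expression at $\alpha=\beta=a/2$, without the error term. Since $c(K_{a,a})=(I_0/2+o(1))aU$,
\[c_*=\frac{Sa^2U}4\Bigl(1+\frac{\nu+o(1)}a\Bigr),\qquad\text{where }\nu=\frac{2I_0-I_1}S.\]
By Stirling's formula, $c_*=(\gamma_n+o(1))\pi b_n$. Also,
\[c(H)-c_*=\frac{SU}4\bigl(2at+t^2-\lambda_2\delta^2+o(1+t^2+\delta^2)\bigr),\]
and so
\begin{equation}\label{eq:H}
\frac{c(H)}{c_*}=1+\frac{2t}a+\frac{t^2-2\nu t-\lambda_2\delta^2+o(1+t^2+\delta^2)}{a^2}.
\end{equation}

Let $C$ be a uniformly random cycle of $H$, and let $m$ be its number of edges in $K_{a,a}$. The cycle avoids $v$ with probability $O(1/a)$. The mean of $2a-m$ is bounded, given either that $C$ avoids $v$ or the two neighbours of $v$ on $C$. By the path counts above, $\E m=2a-\mu+o(1)$, where
\[\mu=\frac{(I_0+2I_1)+(2I_1+2I_2)}S=\frac{3I_0+2I_1}S.\]
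They also show that each edge at $v$ lies on $C$ with probability $(2+o(1))/a$.

Condition on $m$ and on the neighbours $x,y$ of $v$ on $C$, if any. (Triangles have negligible probability.) By symmetry, all edges of $K_{a,a}$ that avoid $x,y$ lie on $C$ with the same probability $p=2/a+O((2a-m+1)/a^2)$. An edge with exactly one end in $\{x,y\}$ has probability $1/a+O(a^{-2})$. So an edge of $K_{a,a}$ with $j$ ends in $N(v)$ has unconditional probability $\E p-(2j+o(1))/a^2$. Over all $a^2$ edges, these probabilities sum to $\E m$, and the mean of $j$ is $1+o(1)$. The probability is therefore
\[\frac2a-\frac{\mu+2j-2+o(1)}{a^2}.\]
By Lemma \ref{le:complete}(a), summed over the choices of arcs at $v$, two given edges of $K_{a,a}$ both lie on $C$ with probability at most $(4+o(1))/a^2$. By the Bonferroni inequality,
\begin{equation}\label{eq:GH}
\frac{c(G)}{c(H)}\le1-\frac{2t}a+\frac{(\mu+2)t-2z+2t(t-1)+o(t^2)}{a^2},
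\end{equation}
with equality when $t\le1$. Multiply (\ref{eq:H}) by (\ref{eq:GH}), and note that $\mu-2\nu=\lambda_1$. \qed

\section{Main theorems}

For $n=2a+1$, define $J_n$ as follows. Add to $K_{a,a}$ a vertex $v$ with $\lceil a/2\rceil$ neighbours in each part; if $a$ is odd, delete one edge joining two neighbours of $v$. Then $e(J_n)=a^2+a=\lfloor n^2/4\rfloor$. By Lemma \ref{le:fine} and (\ref{eq:T}),
\[\frac{c(J_n)}{c(T_n)}\longrightarrow\frac{I_0+I_1}{2I_1}\approx1.2166.\]

\begin{theorem}\label{th:main}
There exists $n_0$ so that for $n\ge n_0$, among all graphs with $n$ vertices and at most $n^2/4$ edges, the unique graph with the most cycles is $K_{n/2,n/2}$ if $n$ is even, and $J_n$ if $n$ is odd.
\end{theorem}

\pf Let $G$ be extremal. Comparison with $T_n$ or $J_n$ shows that Lemma \ref{le:stable} applies.

Case 1: Let $n$ be even. Take the partition from Lemma \ref{le:stable}, and suppose that it has $q\ge1$ inside edges; here $q=o(n)$. At least $q$ pairs are missing, so select $q$ of them. By Lemma \ref{le:complete}(a), each lies on $(4\pi I_0+o(1))b_n/n$ cycles of $T_n$, and any two lie on $O(b_n/n^2)$ common cycles. So at most $c(T_n)-(4\pi I_0+o(1))qb_n/n$ cycles of $G$ have no inside edge.

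By Lemma \ref{le:complete}(a), at most $(4\pi I_1+o(1))qb_n/n$ cycles have exactly one inside edge. By Lemma \ref{le:complete}(b), $O(q^2b_n/n^2)$ cycles have more. Since $I_1<I_0$, it follows that $c(G)<c(T_n)$, a contradiction. So $G$ is bipartite, and $G=T_n$ by Lemma \ref{le:bip}.

Case 2: Let $n=2a+1$. Take $v$ and the parts $A,B$ of $G-v$ from Lemma \ref{le:stable}, and let $G-v$ have $q=o(n)$ inside edges. Lemma \ref{le:complete} is applied with $v$ added to $A$.

By part (b), $o(qb_n/n)$ cycles use two or more of these $q$ edges, or use one of them and avoid $v$. To count the cycles through $v$ that use exactly one, direct that edge and choose the predecessor and successor of $v$. There are $(1+o(1))n^2/4$ choices, and $|\Delta-s(F)|$ equals $0,1,2$ for proportions tending to $\frac14,\frac12,\frac14$ of them. So deleting the $q$ edges destroys at most
\[(I_0+2I_1+I_2+o(1))\,\pi qb_n/n\]
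cycles.

After this deletion, add $q$ new edges at $v$. Each can be paired with $(1+o(1))n/2$ old edges at $v$, and $|\Delta-s(F)|$ equals $0$ and $1$ for about half of these pairs each. For each pair, the $o(n)$ missing pairs of $G-v$ spoil only $o(b_n/n^2)$ completions. So at least
\[(2I_0+2I_1-o(1))\,\pi qb_n/n\]
cycles are created. Since $I_2<I_0$, extremality forces $q=0$. Adding an edge at $v$ creates cycles, so also $e(G)=a^2+a$.

Thus $G$ is as in Lemma \ref{le:fine}, with $\delta\equiv a+t\pmod2$. Comparison with $J_n$ shows that $t$ and $\delta$ are bounded. Hence, for large $n$, the triple $(t,\delta,z)$ maximizes
\[\lambda_1t-t^2-\lambda_2\delta^2-2z.\]
For $t\ge2$ this is less than $-1$. If $a$ is even, its largest values for $t=0$ and $t=1$ are $0$ and $\lambda_1-1-\lambda_2<0$, so $t=\delta=0$. If $a$ is odd, they are $-\lambda_2$ and $\lambda_1-1>0$, so $t=1$ and $\delta=z=0$. In both cases $G=J_n$. \qed

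\begin{theorem}\label{th:lengths}
Let $\varepsilon>0$ and let $n$ be sufficiently large. If $G\ne T_n$ has $n$ vertices and $c(G)\ge c(T_n)$, then $G$ has cycles of all lengths from $3$ to its circumference, which is at least $n-(1+\varepsilon)n/\log_2n$.

In particular, for every odd $\ell$ with $3\le\ell\le n-(1+\varepsilon)n/\log_2n$, the unique $C_\ell$-free graph of order $n$ with the most cycles is $T_n$. This is false for every $\ell\ge n-(1-\varepsilon)n/\log_2n$.
\end{theorem}

\pf Assume that $\varepsilon<1$. By Lemma \ref{le:bip}, $G$ is not bipartite. If $e(G)\le(n-1)^2/4+1$, then $\xi(G)\le-2+o(1)$. Theorem \ref{th:asymp} would then give $c(G)\le(e^{-2}I_0+o(1))\pi b_n$, which is less than $c(T_n)$ by (\ref{eq:T}). So Theorem \ref{th:brandt} applies.

If the circumference is $n-j$, then $c(G)\le\sum_{i\ge j}n!/i!\le e\,n!/j!$. By (\ref{eq:T}), $j!=O(2^n\sqrt n)$, and so $j\le(1+o(1))n/\log_2n$.

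Finally, let $j=\lfloor(1-\varepsilon/2)n/\log_2n\rfloor$. The graph consisting of $K_{n-j}$ and $j$ isolated vertices has no cycle longer than $n-j$, and has at least $n!/(2n^{j+1})>c(T_n)$ cycles. \qed

\section{Concluding remarks}

Some lower bound on $n$ is necessary in Theorem \ref{th:main}. For example, $K_5$ minus an edge, together with an isolated vertex, has $9$ edges and $22$ cycles, whereas $K_{3,3}$ has $15$ cycles. The proof given here does not supply a numerical value of $n_0$, so it says nothing about the triangle-free conjecture of \cite{DGLS} for small orders.

\begin{question}
What is the least $n_0$ for which Theorem \ref{th:main} holds?
\end{question}

It is also natural to ask whether the forbidden subgraph in \cite{MRS} can be dispensed with for other Tur\'an graphs.

\begin{question}
Let $r\ge3$, and let $n$ be a large multiple of $r$. Does the balanced complete $r$-partite graph have the most cycles among all graphs of the same order and size?
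\end{question}

\end{document}
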